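\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Di}{\mathcal D^{1,2}(\R^N)}
\newcommand{\Dk}{\mathcal D_k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\begin{document}

\title[Critical equations with poles on regular polygons]{Bound states and ground states of critical Schr\"odinger equations with poles on regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent An inverse square potential and the critical Sobolev power both scale like the Laplacian. When the potential has several poles, the existence of ground states depends on their strengths and positions, as Felli and Terracini showed in \cite{FT0}. Later work has dealt with positivity of the operator \cite{FMT}, with anisotropic poles \cite{F} and with the fractional Laplacian \cite{MMO}. We return to the symmetric configurations of \cite{FT}, for which the results of that paper are the best known to us.

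Let $N\ge3$, $2^*=\frac{2N}{N-2}$, $H=\frac{(N-2)^2}4$, and write $x=(z,y)\in\R^2\times\R^{N-2}$. In the plane $y=0$ take $m$ regular $k$-gons centered at $0$, with radii $r_\ell>0$, arbitrary orientations and pairwise distinct vertices $a_i^\ell$. Given real masses $\lambda_0,\Lambda_1,\dots,\Lambda_m$, put
$$
V_k(x)=\frac{\lambda_0}{|x|^2}+\sum_{\ell=1}^m\Lambda_\ell P_k^\ell(x),\qquad
P_k^\ell(x)=\frac1k\sum_{i=1}^k\frac1{|x-a_i^\ell|^2}.
$$
We allow $k=\infty$, in which case $P^\ell_\infty(x)$ is the mean of $|x-a|^{-2}$ over the circle of radius $r_\ell$. We study
\begin{equation}\label{eq}
-\Delta u-V_ku=u^{2^*-1},\qquad u>0\ \text{ away from the singularities},\qquad u\in\Dk .
\end{equation}
Here $\Dk$ consists of the functions in $\Di$ invariant under $\Gamma_k=\Z_k\times O(N-2)$, with $\Gamma_\infty=SO(2)\times O(N-2)$. For $N=3$ these functions are even in $y$. The \emph{ground states} of \eqref{eq} are multiples of the minimizers of
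$$
\mathcal S(V_k)=\inf_{u\in\Dk\setminus\{0\}}\frac{Q_k(u)}{\|u\|_{2^*}^2},\qquad Q_k(u)=\int_{\R^N}\big(|\nabla u|^2-V_ku^2\big)\,dx .
$$
We call $Q_k$ \emph{positive definite} if $Q_k(u)\ge c\int|\nabla u|^2$ on $\Dk$ for some $c\in(0,1]$. Replacing $u$ by its quadratic mean over $\Gamma_k$, one sees that the inequality then holds on all of $\Di$. By Hardy's inequality, a sufficient condition is
\begin{equation}\label{small}
\lambda_0^++\sum_{\ell=1}^m\Lambda_\ell^+<H.
\end{equation}

The main result of \cite{FT} (Theorems 1.3 and 1.4 there) says that $\mathcal S(V_k)$ is attained for $k=\infty$ and for all sufficiently large $k$, provided that $N\ge4$, \eqref{small} holds, and
\begin{equation}\label{sign}
\sum_{\ell=1}^m\Lambda_\ell\le0,\qquad\sum_{\ell=1}^m\frac{\Lambda_\ell}{r_\ell^{\kappa}}>0,\qquad\text{where }\kappa=\min\Big\{2,\sqrt{(N-2)^2-4\lambda_0}\Big\}.
\end{equation}
This gives one solution of \eqref{eq}. Note that \eqref{sign} forces some $\Lambda_\ell$ to be negative. Our first theorem shows that such a repulsive polygon is enough by itself, and that it produces arbitrarily many solutions. We denote by $S$ the Sobolev constant.

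\begin{Theorem}\label{t:many}
Let $N\ge4$, and fix masses and radii such that $Q_\infty$ is positive definite. Assume that some polygon has $\Lambda_\ell<0$ and a radius different from the other radii. Then, for every $n\ge1$ and all sufficiently large finite $k$, problem \eqref{eq} has a solution $u_{k,n}$ with
$$
\int_{\R^N}u_{k,n}^{2^*}\,dx=(n+o(1))\,k\,S^{N/2}\qquad\text{as }k\to\infty.
$$
In particular the number of solutions of \eqref{eq} tends to infinity with $k$.
\end{Theorem}

Neither inequality in \eqref{sign} is required, nor is \eqref{small}. The theorem applies when all the $\Lambda_\ell$ are negative, a case in which there is no ground state \cite[Theorem 1.2]{FT}. The assumption on $Q_\infty$ is necessary up to the borderline case. Indeed, a positive solution forces $Q_k\ge0$, and if this happens for infinitely many $k$, then $Q_\infty\ge0$ by Lemma \ref{l:circ}.

We next find the exact range of $N$ and $k$ in which \eqref{sign} guarantees a ground state. For $\lambda<H$, let $S_k(\lambda)$ be the infimum over $\Dk$ of the Rayleigh quotient for the single pole $\lambda|x|^{-2}$, and let
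$$
S(\lambda)=(1-\lambda/H)^{\frac{N-1}N}S .
$$

\begin{Theorem}\label{t:ground}
Let $N\ge3$, $2\le k\le\infty$, $\lambda_0<H$ and $0<\Lambda<kH$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal S(V_k)$ is attained for every configuration with central mass $\lambda_0$ such that $\max_\ell\Lambda_\ell\le\Lambda$, $Q_k$ is positive definite, and \eqref{sign} holds.
\item[(ii)] Both of the following conditions hold:
\begin{align}
S_k(\lambda_0)&\le k^{2/N}S(\Lambda/k)&&\text{if }k<\infty,\label{C1}\\
\lambda_0&\ge-1/4&&\text{if }N=3.\label{C2}
\end{align}
\end{itemize}
If {\rm(ii)} fails, there is a counterexample to {\rm(i)} with $m=2$ and $\Lambda_2=-\Lambda_1$.
\end{Theorem}

One has $S_k(\lambda_0)\le S(\lambda_0)$, with equality if $\lambda_0\ge0$. Hence the inequality
\begin{equation}\label{explicit}
\Big(1-\frac{\lambda_0}H\Big)^{N-1}\le k^2\Big(1-\frac{\Lambda}{kH}\Big)^{N-1}
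\end{equation}
always implies \eqref{C1}, and is equivalent to it if $\lambda_0\ge0$. It holds for large $k$, so Theorem \ref{t:ground} contains the main result of \cite{FT}. Unlike the condition on $k$ given for $N>4$ in \cite[Theorem 1.5]{FT}, it does not involve the radii. Taking first $\Lambda=H$, and then $\lambda_0=0$ with $\Lambda$ slightly below $H$, we obtain the optimal number of sides.

\begin{Corollary}
Let $k_N$ be the least integer $k\ge2$ with $k^2(1-1/k)^{N-1}\ge1$. If $\lambda_0\ge0$ and \eqref{small}, \eqref{sign} hold, then $\mathcal S(V_k)$ is attained for every $k\ge k_N$. This assertion is false for each $k$ with $2\le k<k_N$.
\end{Corollary}

For example, $k_3=2$, $k_4=k_5=k_6=3$, and $k_N\sim N/(2\log N)$ as $N\to\infty$. The threshold in \eqref{C2} comes from the following sharp inequality, which makes Theorem \ref{t:ground} fully explicit in dimension three.

\begin{Theorem}\label{t:three}
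If $N=3$, $2\le k\le\infty$ and $\lambda<1/4$, then $S_k(\lambda)=\min\{1-4\lambda,2\}^{2/3}S$. This infimum is attained if and only if $\lambda\ge-1/4$.
\end{Theorem}

The solutions of Theorem \ref{t:many} have $n$ bubbles on the bisector of each side of the repulsive polygon. We construct them by finite dimensional reduction \cite{Rey}. The use of the number of bubbles as a large parameter is due to Wei and Yan \cite{WY}; see \cite{MW} for a single Hardy pole. The closest constructions, in \cite{CWY,PWY,VW}, need a rotationally invariant potential $V$ and a critical point of $|z|^2V$. For a single repulsive circle there is no such point in the punctured plane $y=0$. Our bubbles are instead held in place by the structure of $V_k$ at the scale of one side. We borrow the use of local Pohozaev identities from \cite{PWY} and the exponential scale for $N=4$ from \cite{VW}. Positive eigenvectors of an interaction matrix are a familiar tool in dimension four (see e.g.\ \cite{PRV}), and the induction on the number of bubbles is in the spirit of \cite{CPS}.

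For $N\ge4$, the implication (ii)$\Rightarrow$(i) in Theorem \ref{t:ground} is a short refinement of arguments in \cite{FT}. The main new points of that theorem are the converse and the case $N=3$. We do not decide whether \eqref{eq} has solutions other than ground states when $N=3$, when $k$ is small, or when no polygon is repulsive.

Section \ref{s:one} treats the single pole and proves Theorem \ref{t:three}. Section \ref{s:circ} compares polygons with circles, and Section \ref{s:ground} proves Theorem \ref{t:ground}. The approximate solutions are estimated in Section \ref{s:est} and corrected in Section \ref{s:red}. The proof of Theorem \ref{t:many} is completed in Section \ref{s:many}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $p=2^*-1$ and $q_\lambda(u)=\int(|\nabla u|^2-\lambda|x|^{-2}u^2)$.
\item[-] $\|\cdot\|_r$ is the norm of $L^r(\R^N)$, $\|u\|=\|\nabla u\|_2$, and $\|\cdot\|_*$ is the norm dual to $\|\cdot\|$.
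\item[-] $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\section{A single pole and proof of Theorem \ref{t:three}}\label{s:one}

\noindent We use the following known facts, in which $\lambda<H$.
\begin{itemize}
\item[(F1)] There is a positive radial function $w$ with $q_\lambda(w)=S(\lambda)\|w\|_{2^*}^2$. If $\lambda\ge0$, then $q_\lambda(u)\ge S(\lambda)\|u\|^2_{2^*}$ on $\Di$. See \cite{T}.
\item[(F2)] Let $N\ge4$. Then $S_k(\lambda)$ is attained if $k<\infty$ and $S_k(\lambda)<k^{2/N}S$ \cite[Lemma 6.1]{T}, and also if $k=\infty$ \cite[Lemma 6.1]{FT}.
\item[(F3)] Let $w\in\Di$ be a positive solution of $-\Delta w-\lambda_0|x|^{-2}w=w^p$, and let $w_\mu=\mu^{-(N-2)/2}w(\cdot/\mu)$. There is a positive function $g(\mu)$ such that, for each $a\ne0$,
$$\int w_\mu^2\,|x-a|^{-2}\,dx=g(\mu)\big(|a|^{-\kappa}+o(1)\big)\qquad\text{as }\mu\to0.$$
See \cite[Lemma 5.1]{FT}.
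\end{itemize}

To prove Theorem \ref{t:three} we symmetrize on spheres, using an improved isoperimetric inequality. For this method see \cite{BM}, its application to cylinders in \cite{Pe}, and its recent application to even functions in \cite{WYY}. Let $I(A)=\sqrt{A(4\pi-A)}$ be the perimeter of a cap of area $A$ in $\Sp^2$.

\begin{Lemma}\label{l:iso}
Let $2\le k\le\infty$. A smooth $\Gamma_k$-invariant open set $E\subset\Sp^2$ has perimeter at least $\sqrt2\,I(|E|)$.
\end{Lemma}

\begin{proof}
We may assume $k<\infty$ and $\partial E\neq\emptyset$. Suppose that a component of $\partial E$ is $\Gamma_k$-invariant. The group preserves the inner normal of $E$, and hence each of the two discs bounded by this curve. By Brouwer's theorem, the rotation by $2\pi/k$ has a fixed point in each closed disc. Its only fixed points are $\pm e_3$. They are not on the curve, since the rotation fixes no nonzero tangent vector there. So they lie in different discs, which is impossible because $y\mapsto-y$ exchanges them.

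Thus each component of $\partial E$ is congruent to another one. Let $A_i\le2\pi$ be the area of the smaller disc $D_i$ bounded by the $i$-th component, and let $M=\sum A_i$. Then $A_i\le M/2$. The function $1_E-\sum1_{D_i}$ is a.e.\ constant modulo $2$, so $A:=\min\{|E|,4\pi-|E|\}\le M$. The function $I$ is increasing and concave on $[0,2\pi]$, and $A_iA/M\le A/2$. By the classical isoperimetric inequality, the perimeter is therefore at least
$$
\sum_iI(A_i)\ge\sum_iI(A_iA/M)\ge\sum_i\frac{2A_i}M\,I(A/2)=2I(A/2)\ge\sqrt2\,I(A)=\sqrt2\,I(|E|).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Put $\nu=\sqrt{1-4\lambda}$ and suppose first that $\nu^2\le2$. Functions $u\in\Dk\cap C_c^\infty(\R^3\setminus\{0\})$ are dense in $\Dk$. Writing $u=|x|^{-1/2}w(\nu\log|x|,x/|x|)$, we find
$$
q_\lambda(u)=\nu\int_{\R\times\Sp^2}\Big(w_t^2+\nu^{-2}|\nabla_{\Sp^2}w|^2+\frac{w^2}4\Big),\qquad
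\|u\|_6^2=\nu^{-1/3}\Big(\int_{\R\times\Sp^2}w^6\Big)^{1/3}.
$$
Let $w^*(t,\cdot)$ be the cap symmetrization of $w(t,\cdot)$ about a fixed point. It has the same $L^2$ and $L^6$ norms. Symmetrization is an $L^2$ contraction, so $\int w_t^2\ge\int(w^*_t)^2$. For fixed $t$ let $A(b)=|\{w(t,\cdot)>b\}|$. The coarea proof of the P\'olya--Szeg\H o inequality, combined with Lemma \ref{l:iso}, gives
$$
\int_{\Sp^2}|\nabla_{\Sp^2}w|^2\ge\int\frac{2I(A(b))^2}{-A'(b)}\,db=2\int_{\Sp^2}|\nabla_{\Sp^2}w^*|^2 .
$$
Since $2\nu^{-2}\ge1$, Sobolev's inequality for $|x|^{-1/2}w^*(\log|x|,x/|x|)$ yields $q_\lambda(u)\ge\nu^{4/3}S\|u\|_6^2$. The radial function in (F1) gives equality.

If $\lambda<-1/4$, then $q_\lambda(u)>q_{-1/4}(u)\ge2^{2/3}S\|u\|_6^2$ for all $u\in\Dk\setminus\{0\}$. On the other hand, two truncated Sobolev extremals concentrating at $\pm e_3$ show that $S_k(\lambda)\le2^{2/3}S$.
\end{proof}

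\section{Comparison between polygons and circles}\label{s:circ}

\noindent Let $d_\ell(x)$ and $D_\ell(x)$ be the least and the greatest distance from $x$ to the circle $\{|z|=r_\ell,\ y=0\}$.

\begin{Lemma}\label{l:circ}
We have $P_\infty^\ell=(d_\ell D_\ell)^{-1}$ and $|P_k^\ell-P^\ell_\infty|\le k^{-1}d_\ell^{-2}$. If $N\ge4$, then
\begin{equation}\label{hardy}
\int u^2d_\ell^{-2}\,dx\le C_N\|u\|^2\qquad\text{for }u\in\Di,
\end{equation}
and consequently $|Q_k(u)-Q_\infty(u)|\le Ck^{-1}\|u\|^2$.
\end{Lemma}

\begin{proof}
Drop the index $\ell$ and put $\varrho=\frac{D-d}{D+d}$. If $a$ is on the circle and makes an angle $\varphi$ with $z$, then $|x-a|^2=\frac14(D+d)^2(1-2\varrho\cos\varphi+\varrho^2)$. Hence
$$
\frac1{|x-a|^2}=\frac1{dD}\Big(1+2\sum_{j\ge1}\varrho^j\cos j\varphi\Big).
$$
Averaging over the polygon keeps only those $j$ which are multiples of $k$. Bernoulli's inequality gives $2\sum_{j\geq1}\varrho^{jk}=2/(\varrho^{-k}-1)\le D/(kd)$. This proves the first two assertions.

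By scaling, it suffices to prove \eqref{hardy} for radius $1$. If $u$ is supported in $\{d<1/2\}$, apply Hardy's inequality in the $N-1\ge3$ variables $(|z|-1,y)$. The general case follows by a cut-off and Hardy's inequality in $\R^N$, since $d\ge c|x|$ on $\{d\ge1/4\}$.
\end{proof}

\section{Proof of Theorem \ref{t:ground}}\label{s:ground}

\noindent If $\chi_1,\chi_2$ are invariant Lipschitz functions, constant near infinity, with $\chi_1^2+\chi_2^2=1$, then
\begin{equation}\label{IMS}
Q_k(u)=\sum_{i}Q_k(\chi_iu)-\int\sum_i|\nabla\chi_i|^2u^2,\qquad\|u\|_{2^*}^2\le\sum_i\|\chi_iu\|_{2^*}^2 .
\end{equation}
For $k<\infty$ put $\lambda=\Lambda/k$. If $v\in\Dk$ is supported in disjoint balls $B(a,\rho)$ about the vertices, then (F1) and the symmetry give
\begin{equation}\label{balls}
\sum_a\int_{B(a,\rho)}\Big(|\nabla v|^2-\frac{\lambda v^2}{|x-a|^2}\Big)\ge k^{2/N}S(\lambda)\|v\|_{2^*}^2 .
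\end{equation}

\medskip\noindent{\bf Step 1: (ii) implies (i).}
By (F2) or Theorem \ref{t:three}, $S_k(\lambda_0)$ is attained, and we can choose a minimizer $w$ as in (F3). Then
$$
Q_k(w_\mu)=q_{\lambda_0}(w)-g(\mu)\Big(\sum_\ell\Lambda_\ell r_\ell^{-\kappa}+o(1)\Big).
$$
(For $k=\infty$, the integral in (F3) is constant along each circle.) Thus $0<\mathcal S(V_k)<S_k(\lambda_0)$.

We claim that if $v_j\rightharpoonup0$ in $\Dk$, then
\begin{equation}\label{weak}
Q_k(v_j)\ge S_k(\lambda_0)\|v_j\|_{2^*}^2+o(1).
\end{equation}
Recall that $\int fv_j^2\to0$ for $f\in L^{N/2}$. Since $\sum\Lambda_\ell\le0$, we have $V_k\le\lambda_0|x|^{-2}+C|x|^{-3}$ near infinity. Also $P_\infty^\ell\in L^{N/2}_{\rm loc}$. So $V_\infty\le\lambda_0|x|^{-2}+f$ with $f\in L^{N/2}$, which proves \eqref{weak} for $k=\infty$. For $k<\infty$, the same bound on $V_k$ holds outside any neighborhood of the vertices, while $V_k\le\lambda|x-a|^{-2}+C$ near a vertex $a$. Take $\chi_1$ supported in small balls about the vertices and equal to $1$ on smaller ones. Then \eqref{weak} follows from \eqref{IMS}, \eqref{balls} and \eqref{C1}.

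Now let $u_j\rightharpoonup u$ be a minimizing sequence with $\|u_j\|_{2^*}=1$, and set $b=\|u\|_{2^*}^{2^*}$. The Brezis--Lieb lemma and \eqref{weak} give
$$
\mathcal S(V_k)\ge Q_k(u)+S_k(\lambda_0)(1-b)^{2/2^*}\ge\mathcal S(V_k)\,b+S_k(\lambda_0)(1-b).
$$
Hence $b=1$ and $u$ is a minimizer.

\medskip\noindent{\bf Step 2: a counterexample when \eqref{C1} fails.}
Here $\Sigma:=k^{2/N}S(\lambda)<S_k(\lambda_0)$. Take $m=2$, $\Lambda_1=-\Lambda_2=\Lambda$, $r_1=1$ and $a_i^2=(1+\delta)a_i^1$ with $\delta>0$. Then \eqref{sign} holds. Let $s(x)=\min_i|x-a_i^1|$. By Hardy's inequality there is $\e\in(0,\lambda/16)$ such that
$$
q_{\lambda_0}(v)\ge\Sigma\|v\|_{2^*}^2+3\e\int v^2s^{-2}\qquad\text{for }v\in\Dk .
$$
Fix $\rho$ so small that the balls $B(a^1_i,\rho)$ are disjoint and, for every $\delta<\rho$,
$$
V_k\le\lambda s^{-2}-\tfrac\lambda2(s+\delta)^{-2}\qquad\text{on }\{s<\rho\}.
$$
Put $\rho'=\rho e^{-\pi/(2\sqrt\e)}$ and $\vartheta=\min\{\frac\pi2,\sqrt\e\log^+(s/\rho')\}$, and let $\chi_1=\cos\vartheta$, $\chi_2=\sin\vartheta$. Finally choose $\delta<\rho'/2$ so small that $\big|V_k-\lambda_0|x|^{-2}\big|\le C\delta s^{-3}\le\e s^{-2}$ on $\{s\ge\rho'\}$. By \eqref{IMS} and \eqref{balls},
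\begin{align*}
Q_k(u)&\ge\Sigma\|u\|_{2^*}^2+\int\Big(\frac{\lambda\chi_1^2}{2(s+\delta)^2}+\frac{2\e\chi_2^2}{s^2}-\frac{\e}{s^2}1_{\{s>\rho'\}}\Big)u^2\\
&\ge\Sigma\|u\|_{2^*}^2+\e\int\frac{u^2}{(s+\delta)^2}.
\end{align*}
Since $\lambda,\lambda_0<H$, the same splitting gives $Q_k(u)\ge c\|u\|^2-C\int u^2(s+\delta)^{-2}$. The two bounds together show that $Q_k$ is positive definite. Truncated extremals for $S(\lambda)$ concentrating at the points $a_i^1$ give $\mathcal S(V_k)\le\Sigma$. So the infimum equals $\Sigma$ and is not attained.

\medskip\noindent{\bf Step 3: a counterexample when \eqref{C2} fails.}
Now $N=3$ and $\lambda_0<-1/4$. If $k=2$, then \eqref{C1} fails too, by Theorem \ref{t:three}. So let $3\le k\le\infty$, put $\Sigma=2^{2/3}S$, and fix $r_1<r_2$.

If $v\in\Dk$ is supported close enough to the singular set of $P_k^1$, then $\|v\|^2\ge3^{2/3}S\|v\|_6^2$. For finite $k$ this follows from Sobolev's inequality on $k$ disjoint balls. For $k=\infty$ it follows from the inequality $\|v\|_{L^6}^2\le C\rho^{2/3}\|\nabla v\|_{L^2}^2$ on a planar disc of small radius $\rho$.

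Define $\e_0>0$ by $(1-4\e_0)3^{2/3}=2^{2/3}$, and localize as in \eqref{IMS}. Near the singular set use $\int P_k^1v^2\le4\|v\|^2$. Away from it use $P_k^1\le C|x|^{-2}$ and Theorem \ref{t:three}. We obtain, for some $M$,
$$
q_{-M}(u)-\e_0\int P_k^1u^2\ge\Sigma\|u\|_6^2\qquad\text{for }u\in\Dk.
$$
Multiply this by $\vartheta\in(0,1)$ and add $(1-\vartheta)$ times the inequality $q_{-1/4}(u)\ge\Sigma\|u\|_6^2$. Choose $\vartheta$ so small that $\vartheta M+(1-\vartheta)/4<-\lambda_0$ and $\vartheta\e_0\le\Lambda$, and set $\Lambda_1=-\Lambda_2=\vartheta\e_0$. Then \eqref{small} and \eqref{sign} hold, and $Q_k(u)>\Sigma\|u\|_6^2$ for all $u\in\Dk\setminus\{0\}$. Concentration at $\pm e_3$ gives $\mathcal S(V_k)\le\Sigma$, so the infimum is not attained.\qed

\section{Estimates for the approximate solutions}\label{s:est}

\noindent From now on we assume the hypotheses of Theorem \ref{t:many}, with $\ell=1$ the repulsive polygon, and we fix $n$. By Lemma \ref{l:circ},
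\begin{equation}\label{coer}
Q_k(u)\ge c\|u\|^2\qquad\text{for all large }k.
\end{equation}
We dilate and rotate the configuration so that $r_1=k$ and the vertices of the first polygon have arguments $(2q+1)\pi/k$, $q\in\Z$. This affects neither \eqref{coer} nor the conclusion of the theorem. The origin and the other polygons are now at distance at least $ck$ from the first circle. Dominated convergence gives
\begin{equation}\label{K}
kV_k(ke_1+w)\longrightarrow\Lambda_1K(w),\qquad K(w)=\sum_{q\in\Z}|w-(2q+1)\pi e_2|^{-2},
\end{equation}
in $C^1_{\rm loc}(\{|w_2|<\pi\})$.

Our parameters are $t>0$, $\tau\in(0,\infty)^n$, and points $\xi_i=h_ie_1+\theta_ie_2$ with $h_1<\dots<h_n$ and $|\theta_i|<1$. If $N\ge5$, we fix $t=1$. \emph{All estimates and limits as $k\to\infty$ are uniform on compact sets of parameters.} Put
$$
\mu=\begin{cases}k^{-1/(N-4)}&\text{if }N\ge5,\\ e^{-kt}&\text{if }N=4,\end{cases}\qquad
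\eta=\mu^{\frac{N-2}2},\qquad\mu_i=\mu\,\tau_i^{\frac2{N-2}},\qquad x_i=ke_1+\xi_i .
$$
Note that $k\eta^2\to0$. Let $U=\alpha(1+|x|^2)^{-(N-2)/2}$, with $\alpha>0$ such that $-\Delta U=U^p$, and let $U_i=\mu_i^{-(N-2)/2}U((x-x_i)/\mu_i)$. Define $W\in\Dk$ as the sum of the $nk$ bubbles obtained from $U_1,\dots,U_n$ by the action of $\Z_k$.

Fix $\delta\in(0,1)$ such that the balls of radius $2\delta$ about the $nk$ centers are disjoint, and write $B_i=B(x_i,\delta)$. The scale $\mu$ is chosen so that, as measures on $\overline{B(0,\delta)}$,
\begin{equation}\label{dirac}
\frac{U_i(x_i+x)^2}{k\eta^2}\,dx\rightharpoonup b_N\,t\,\tau_i^{p-1}\delta_0,
\end{equation}
where $b_N=\int U^2$ for $N\ge5$ and $b_4=\alpha^2|\Sp^3|$.

Let $s(x)$ be the distance from $x$ to the nearest center. Let $\widehat U(x)$ be the value at $x$ of the bubble with that center, and put $T=W-\widehat U$. Any other center lying $q$ rotation steps away, $|q|\le k/2$, is at distance at least $c(1+s+|q|)$ from $x$. Summing over $q$, we get
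\begin{equation}\label{T}
T\le C\eta\,\omega(s),\qquad\omega(s)=(1+s)^{3-N}\frac k{k+s}.
\end{equation}
The centers lie on $n$ circles, so \eqref{hardy} gives
\begin{equation}\label{hs}
\int u^2s^{-2}\le C\|u\|^2,\qquad\text{and by duality}\qquad\|f\|_*\le C\|sf\|_2 .
\end{equation}
Let $J(u)=\frac12Q_k(u)-\frac1{2^*}\int(u^+)^{2^*}$. This is a $C^2$ functional on $\Di$.

\begin{Lemma}\label{l:err}
$\|J'(W)\|_*=o(\sqrt k\,\eta)$.
\end{Lemma}

\begin{proof}
We have $-J'(W)=(W^p+\Delta W)+V_kW$, and $0\le W^p+\Delta W\le C(\widehat U^{p-1}T+T^p)$. Moreover $\widehat U^{p-1}\le C\mu^2(\mu^2+s^2)^{-2}\le C\mu^{1/2}s^{-5/2}$. Use \eqref{T}, \eqref{hs} and polar coordinates about each center. Since $N\ge4$,
\begin{align*}
\|W^p+\Delta W\|_*^2&\le Ck\int_0^\infty\big(\mu\eta^2s^{N-4}\omega(s)^2+\eta^{2p}s^{N+1}\omega(s)^{2p}\big)\,ds\\
&\le Ck\eta^2(\mu+\mu^4\log k)=o(k\eta^2).
\end{align*}

Set $d_0=|x|$ and $P_k^0=|x|^{-2}$. By \eqref{hardy} and Hardy's inequality,
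$$\|V_kW\|_*^2\le C\sum_{\ell=0}^m\int(d_\ell P_k^\ell W)^2 .$$
We show that each integral is $O(\eta^2)$. On $\{s<\delta\}$ we have $d_\ell P_k^\ell\le C/k$, and $\int_{\{s<\delta\}}W^2\le Ck^2\eta^2$ by \eqref{dirac} and \eqref{T}. On $\{s\ge\delta\}$ we have $W\le C\eta\,\omega(s)\le C\eta\,\omega(d_1)$, because $d_1\le s+C$. It remains to bound $\int(d_\ell P_k^\ell)^2\omega(d_1)^2$.

Lemma \ref{l:circ} gives $d_1P_k^1\le\frac2{k+d_1}+\frac1{kd_1}$. In cylindrical coordinates,
\begin{equation}\label{tube}
\begin{split}
\int\Big(\frac1{(k+d_1)^2}+\frac1{k^2d_1^2}\Big)\omega(d_1)^2dx
&\le C\int_0^\infty\Big(\frac1{(k+r)^2}+\frac1{k^2r^2}\Big)\omega(r)^2(k+r)r^{N-2}dr\\
&\le C\int_0^\infty\Big(\frac{k^2}{(k+r)^3}+\frac1{(1+r)^{2}}\Big)dr\le C .
\end{split}
\end{equation}
This settles $\ell=1$. For $\ell\ne1$ use $d_\ell P_k^\ell\le2/d_\ell$, and fix a small $c>0$. Where $d_\ell\ge ck$ we have $k+d_1\le Cd_\ell$, so \eqref{tube} applies. Where $d_\ell<ck$ we have $d_1\ge ck$, and the contribution is at most $Ck^{6-2N}\int_{\{d_\ell<ck\}}d_\ell^{-2}\le Ck^{4-N}\le C$.
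\end{proof}

\section{The finite dimensional reduction}\label{s:red}

\noindent Let $L_0=x\cdot\nabla+\frac{N-2}2$ and $L_j=\partial/\partial x^j$ for $1\le j\le N$. When working in $B_i$, we take the origin of coordinates at $x_i$. The kernel of $-\Delta-pU^{p-1}$ in $\Di$ is spanned by $L_0U,\dots,L_NU$ \cite{BE,Rey}. Its $O(N-2)$-invariant part is spanned by $L_0U,L_1U,L_2U$.

Fix a nonzero radial $\zeta\in C_c^\infty(B(0,1))$ with $\zeta\ge0$, and put $\psi_j=\zeta L_jU$ for $j=0,1,2$. The matrix $(\int\psi_{j'}L_jU)$ is diagonal and invertible. Let $g_{ij}$ be the sum of the $k$ rotations of $\mu_i^{-(N+2)/2}\psi_j((x-x_i)/\mu_i)$, and let
$$
X=\Big\{\phi\in\Dk:\ \int g_{ij}\phi=0\ \text{ for }1\le i\le n,\ 0\le j\le2\Big\}.
$$

\begin{Lemma}\label{l:lin}
For large $k$, the self-adjoint operator on $X$ defined by the form $J''(W)$ has an inverse bounded independently of $k$.
\end{Lemma}

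\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are $\phi_k\in X$ with $\|\phi_k\|^2=k$ and $|J''(W)[\phi_k,v]|\le o(\sqrt k)\|v\|$ for $v\in X$. By symmetry and \eqref{hs}, $\int_{B_i}(|\nabla\phi_k|^2+s^{-2}\phi_k^2)\le C$. So a subsequence of $\mu_i^{(N-2)/2}\phi_k(x_i+\mu_i\,\cdot)$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to an $O(N-2)$-invariant function $\Phi_i\in\Di$ with $\int\psi_j\Phi_i=0$.

Take any $O(N-2)$-invariant test function orthogonal in $L^2$ to the $\psi_j$. Rescale it to $x_i$, and use the sum of its $k$ rotations as $v$. By \eqref{K} and \eqref{T}, the limit shows that $-\Delta\Phi_i-pU^{p-1}\Phi_i$ is a linear combination of the $\psi_j$. Testing with the $L_jU$, we see that this combination is zero. Nondegeneracy and orthogonality then give $\Phi_i=0$.

Hence $\int_{\{s<R\mu\}}W^{p-1}\phi_k^2=o(k)$ for each $R$. On $\{s\ge R\mu\}$ we have $s^2W^{p-1}\le C(R^{-2}+\mu^2)$, because $\omega(s)^{p-1}\le(1+s)^{-2}$. By \eqref{hs} it follows that $\int W^{p-1}\phi_k^2=o(k)$. Taking $v=\phi_k$ now contradicts \eqref{coer}.
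\end{proof}

\begin{Proposition}\label{p:red}
For large $k$ there are $\phi\in X$ and $c_{ij}\in\R$, which are $C^1$ functions of $(\mu_i,\xi_i)_{i\le n}$, such that $u=W+\phi$ satisfies
\begin{equation}\label{proj}
-\Delta u-V_ku-(u^+)^p=\sum_{i,j}c_{ij}g_{ij},\qquad\|\phi\|=o(\sqrt k\,\eta),\qquad c_{ij}=o(1).
\end{equation}
At a critical point of the function $\cJ:=J(W+\phi)$, $u$ solves \eqref{eq}.
\end{Proposition}

\begin{proof}
Consider $\phi\mapsto((W+\phi)^+)^p-W^p-pW^{p-1}\phi$ as a map from the ball $\|\phi\|\le\varrho:=\sqrt k\eta$ to $L^{2N/(N+2)}$. Its Lipschitz constant is at most $C\varrho^{p-1}$ if $N\ge6$, and at most $C(\varrho^{p-1}+\|W\|_{2^*}^{p-2}\varrho)$ if $N=4,5$. We have $\|W\|_{2^*}\le Ck$. For $N=5$, $p-2=1/3$ and $\varrho=1/k$, while for $N=4$, $\varrho$ is exponentially small. So the Lipschitz constant tends to $0$ in all cases.

By Lemmas \ref{l:err} and \ref{l:lin} and the contraction principle, there is a unique $\phi\in X$ in this ball such that $J'(W+\phi)$ vanishes on $X$, and $\|\phi\|=o(\varrho)$. Since $J'(W+\phi)$ is $\Gamma_k$-invariant, this is the equation in \eqref{proj}. The form $J''(W+\phi)$ is still invertible on $X$, so the implicit function theorem gives the $C^1$ dependence. Symmetry and \eqref{hs} give
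\begin{equation}\label{local}
\|\phi\|_{H^1(B_i)}=o(\eta).
\end{equation}
In particular $\mu_i^{(N-2)/2}u(x_i+\mu_i\,\cdot)\to U$ in $H^1_{\rm loc}$. Passing to the limit in the rescaled equation, we get $c_{ij}\to0$.

Denote the derivatives with respect to the parameters by
$$\partial_{i0}=\mu_i\frac\partial{\partial\mu_i}=\frac{N-2}2\,\tau_i\frac{\partial}{\partial\tau_i},\qquad\partial_{i1}=\frac\partial{\partial h_i},\qquad\partial_{i2}=\frac\partial{\partial\theta_i}.$$
On $B_l$ we have $\partial_{ij}W=-\delta_{il}L_jW+O(\eta)$ and $\partial_{ij}g_{lj'}=\delta_{il}L_j^*g_{lj'}$, where $L_j^*$ is the formal adjoint of $L_j$. Also $\int_{B_l}|g_{lj'}|=O(\eta)$. Differentiating the constraint $\int g_{lj'}\phi=0$, we obtain
\begin{equation}\label{matrix}
\frac1k\int g_{lj'}\,\partial_{ij}u=-\delta_{il}\int_{B_i}g_{ij'}L_ju+O(\eta^2).
\end{equation}
After the entries with $j=1,2$ are multiplied by $\mu_i$, this matrix tends to the invertible matrix $(-\delta_{il}\int\psi_{j'}L_jU)$. Since $\partial_{ij}\cJ=\sum c_{lj'}\int g_{lj'}\partial_{ij}u$, all the $c_{lj'}$ vanish at a critical point. Testing the equation with $u^-$ and using \eqref{coer} gives $u\ge0$. As $u\not\equiv0$, the strong maximum principle completes the proof.
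\end{proof}

To describe $\cJ$, set
$$
G(w)=\sum_{q\in\Z}|w-2\pi qe_2|^{2-N},\qquad G_0=\sum_{q\ne0}|2\pi q|^{2-N},
$$
$$
\cA=\sum_iK(\xi_i)\tau_i^{p-1},\qquad\cB=G_0\sum_i\tau_i^2+\sum_{i\ne l}G(\xi_i-\xi_l)\tau_i\tau_l,\qquad\Psi=at\cA-\gamma\cB,
$$
where $a=-\Lambda_1b_N>0$ and $\gamma=\alpha^2(N-2)|\Sp^{N-1}|$. The series converge because $N\ge4$.

\begin{Proposition}\label{p:exp}
Given a compact set of parameters, there are constants $C_k$ such that on this set the function $f_k=\frac2k\cJ-C_k$ satisfies
$$
f_k=\eta^2(\Psi+o(1)),\qquad\partial_{ij}f_k=\eta^2(\partial_{ij}\Psi+o(1)).
$$
The derivatives of $\Psi$ are taken at fixed $t$.
\end{Proposition}

\begin{proof}
By \cite{BK} and elliptic regularity, $u\in C^2(B_i)$. Let $\chi\in C_c^\infty(B_i)$ be a fixed radial cut-off, equal to $1$ near the center. By \eqref{proj} and \eqref{matrix},
$$
\frac1k\partial_{ij}\cJ=-F+o(\eta^2),\qquad F=\int\chi\big(-\Delta u-V_ku-(u^+)^p\big)L_ju .
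$$
Put $Y_0=x$, $Y_j=e_j$ for $j=1,2$, and $\mathcal T_j(u)=\frac12|\nabla u|^2Y_j-(L_ju)\nabla u$. Then $\operatorname{div}\mathcal T_j(u)=-\Delta u\,L_ju$, and integration by parts gives the Pohozaev identity
$$
F=\int\chi\Big(\delta_{j0}V_k+\frac12Y_j\cdot\nabla V_k\Big)u^2-\int\nabla\chi\cdot\mathcal T_j(u)+\int\Big(\frac{V_ku^2}2+\frac{(u^+)^{2^*}}{2^*}\Big)Y_j\cdot\nabla\chi .
$$
We have $\|u-U_i\|_{L^2(B_i)}=O(\eta)$, so \eqref{dirac} also holds with $u$ in place of $U_i$. By \eqref{K}, the first integral is $-\frac12at\eta^2\partial_{ij}\cA+o(\eta^2)$.

On an annulus containing the support of $\nabla\chi$, \eqref{local} and dominated convergence show that $u/(\alpha\eta)$ tends in $H^1$ to
$$
v(x)=\sum_l\tau_lG(x+\xi_i-\xi_l)=\tau_i|x|^{2-N}+R(x),
$$
where $R$ is harmonic in the ball. Thus the third integral is $o(\eta^2)$. The field $\mathcal T_j(v)$ is divergence free away from $0$, so $-\int\nabla\chi\cdot\mathcal T_j(v)$ is its outward flux through any small sphere $|x|=r$. The field $\mathcal T_j(|x|^{2-N})$ has flux zero. The remaining part of the normal component of $\mathcal T_j(v)$ is
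$$(N-2)\tau_ir^{1-N}(L_jR)(0)+O(r^{2-N}).$$
Since $G-|x|^{2-N}$ is even and equals $G_0$ at $0$, we have $\tau_i(L_jR)(0)=\frac12\partial_{ij}\cB$. Letting $r\to0$, we conclude that $-\int\nabla\chi\cdot\mathcal T_j(u)=\frac12\gamma\eta^2\partial_{ij}\cB+o(\eta^2)$. This proves the formula for the derivatives.

We may take the compact set of parameters to be convex. If $N\ge5$, then $\eta$ does not depend on the parameters, and the formula for $f_k$ follows by integration. If $N=4$, then $\mu_i=e^{-kt}\tau_i$ and $\Psi$ is quadratic in $\tau$, so
$$
\partial_tf_k=-k\sum_i\partial_{i0}f_k=-2ke^{-2kt}(\Psi+o(1)).
$$
Enlarge the range of $t$ up to a value $\bar t$ which exceeds the original range by $1$. The derivative formula allows us to choose $C_k$ so that $f_k=O(e^{-2k\bar t})$ on $\{t=\bar t\}$. Integrating from $t$ to $\bar t$ then gives $f_k=e^{-2kt}(\Psi+o(1))$ on the original set.
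\end{proof}

\section{Proof of Theorem \ref{t:many}}\label{s:many}

\noindent We use the following form of the saddle point argument.

\begin{Lemma}\label{l:saddle}
Let $O$ be a bounded open set in a Euclidean space, let $o\in O$, and let $\Theta=\{|v|\le\rho\}$ be a ball in another Euclidean space. Suppose that $f$ is $C^1$ near $\overline O\times\Theta$ and
$$
v\cdot\nabla_vf>0\ \text{ on }\overline O\times\partial\Theta,\qquad\max_{\partial O\times\Theta}f<\min_{\{o\}\times\Theta}f .
$$
Then $f$ has a critical point in $\overline O\times\Theta$.
\end{Lemma}

\begin{proof}
If not, approximate $\nabla f$ by a smooth field $Y$ such that $Y\cdot\nabla f\ge c>0$ on $\overline O\times\Theta$ and $Y$ points outwards along $\overline O\times\partial\Theta$. Choose $c_1<c_2$ strictly between the above maximum and minimum. Multiply $-Y$ by a cut-off which is $0$ on $\{f\le c_1\}$ and $1$ on $\{f\ge c_2\}$. The resulting flow preserves $\overline O\times\Theta$, fixes $\partial O\times\Theta$, and in finite time carries $\overline O\times\{0\}$ into $\{f\le c_2\}$. Projecting onto the first factor gives a continuous map on $\overline O$ which is the identity on $\partial O$ and omits $o$. This is impossible, because its Brouwer degree at $o$ is $1$.
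\end{proof}

\noindent{\bf Step 1: the tangential variables.}
Summing the series in \eqref{K} gives
$$
K(he_1+\theta e_2)=\frac{\sinh h}{2h(\cosh h+\cos\theta)},
$$
extended by continuity to $h=0$. Hence $\partial_\theta^2K>0$ at $\theta=0$. Also $K(he_1)=\tanh(h/2)/(2h)$ is comparable to $(1+|h|)^{-1}$.

For $h\ne0$, the function $\theta\mapsto(h^2+\theta^2)^{(2-N)/2}$ is a positive mixture of centered Gaussians. Its periodization $G(he_1+\theta e_2)$ therefore has positive Fourier coefficients, so $\partial_\theta^2G\le0$ at $\theta=0$.

Since $\Psi$ is even in $\theta=(\theta_1,\dots,\theta_n)$, we conclude that, for all $(t,\tau,h)$,
\begin{equation}\label{hess}
\nabla_\theta\Psi=0\quad\text{and}\quad\nabla_\theta^2\Psi\text{ is positive definite}\qquad\text{at }\theta=0 .
\end{equation}

\medskip\noindent{\bf Step 2: a critical point for $N\ge5$.}
Let $\Psi_n(\tau,h)$ be the restriction of $\Psi$ to $\theta=0$, and set $M_n=\sup\Psi_n$, $M_0=0$. We have $\Psi_n\le C\sum\tau_i^{p-1}-\gamma G_0|\tau|^2$ and $p-1<2$. So $M_n$ is finite, and $\tau$ is bounded on each superlevel set. Deleting the $i$-th point gives
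$$
\Psi_n\le M_{n-1}+aK(h_ie_1)\tau_i^{p-1}.
$$
Let $M>M_{n-1}$. On $\{\Psi_n\ge M\}$, each $\tau_i$ is therefore bounded away from $0$ and each $h_i$ is bounded. As $\cB$ is bounded there, the $h_i$ also stay apart. Thus $\{\Psi_n\ge M\}$ is a compact set of parameters.

We show by induction that $M_n>M_{n-1}$, which implies that $M_n$ is attained. Take a maximizer for $M_{n-1}$ (the empty configuration if $n=1$). Add a point at a large $h$, with weight $\tau_n=\e h^{-1/(3-p)}$. Since $G(he_1)\le Ch^{3-N}$ for $h\geq1$, the value increases by at least
$$
\frac{c\,\tau_n^{p-1}}h-C\tau_n^2-C\tau_nh^{3-N}=\tau_n^2\Big(c\,\e^{p-3}-C-\frac{Ch^{3-N}}{\tau_n}\Big).
$$
Now $\frac1{3-p}=\frac{N-2}{2(N-4)}\le\frac32<N-3$. So the increase is positive if we take first $\e$ small and then $h$ large.

Choose $M\in(M_{n-1},M_n)$, let $O=\{\Psi_n>M\}$, and let $o$ be a maximizer. By \eqref{hess}, $\Psi$ satisfies the hypotheses of Lemma \ref{l:saddle} with $v=\theta$ and $\rho$ small. By Proposition \ref{p:exp}, so does $f_k$ for large $k$. Hence $\cJ$ has a critical point.

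\medskip\noindent{\bf Step 3: a critical point for $N=4$.}
At $\theta=0$, $\cA$ and $\cB$ are quadratic forms $\cA_h(\tau)$ and $\cB_h(\tau)$. The first is diagonal and positive definite, and the second has positive entries. By the Perron--Frobenius theorem,
$$
t_*(h)=\max_{\tau\in\R^n\setminus\{0\}}\frac{\gamma\cB_h(\tau)}{a\cA_h(\tau)}
$$
is a simple eigenvalue. It has a positive eigenvector $\tau_*(h)$, with entries of sum $1$, which depends smoothly on $h$. Testing with coordinate vectors and with sums of two of them gives
$$t_*(h)\ge\frac c{K(h_ie_1)},\qquad t_*(h)\ge c\,G((h_i-h_l)e_1)\quad(i\ne l).$$
So $t_*$ has compact sublevel sets in $\{h_1<\dots<h_n\}$, and it attains its minimum $t_0>0$ at some $h^0$.

For small $\sigma\in\R^n$ with $\sum\sigma_i=0$, take
$$
\tau=\frac{\tau_*(h)+\sigma}{\cA_h(\tau_*(h)+\sigma)^{1/2}}.
$$
Since $\mu_i=e^{-kt}\tau_i$, the variables $(t,h,\sigma,\theta)$ are coordinates for $(\mu_i,\xi_i)_{i\le n}$. Put $v=(\sigma,\theta)$. At $\theta=0$ we have $\Psi=at-\gamma\cB_h(\tau)$. By the simplicity of $t_*$ and by \eqref{hess}, $v=0$ is a nondegenerate local minimum of $\Psi(t,h,\cdot)$ for every $(t,h)$, with value $a(t-t_*(h))$. Let
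$$
O=\{(t,h):\ t_0/2<t<3t_0,\ t_*(h)<4t_0\},\qquad o=(2t_0,h^0).
$$
Take $\rho$ small and then $k$ large. Proposition \ref{p:exp} gives $v\cdot\nabla_vf_k>0$ on $\overline O\times\partial\Theta$, and $f_k\ge ce^{-4kt_0}$ on $\{o\}\times\Theta$. At a point of $\partial O\times\Theta$, either $t-t_*(h)\le-t_0/2$, and then $f_k<0$, or $t=3t_0$, and then $f_k\le Ce^{-6kt_0}$. So Lemma \ref{l:saddle} applies, and $\cJ$ has a critical point.

\medskip\noindent{\bf Step 4: conclusion.}
By Proposition \ref{p:red}, the critical point gives a solution $u_{k,n}=W+\phi$ of \eqref{eq} with $\|\phi\|\to0$. We have $\int\widehat U^{2^*}=nk(S^{N/2}+o(1))$, and \eqref{T} gives $\int T^{2^*}\le Ck\eta^{2^*}\log k=o(k)$. Hence $\int u_{k,n}^{2^*}=(n+o(1))kS^{N/2}$. In particular, for each $n$, the solutions $u_{k,1},\dots,u_{k,n}$ are distinct once $k$ is large.\qed

\begin{thebibliography}{99}

\bibitem{BM} P. B\'erard, D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 513--541.

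\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{CWY} W. Chen, J. Wei, S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012), 2425--2447.

\bibitem{F} V. Felli, \emph{On the existence of ground state solutions to nonlinear Schr\"odinger equations with multisingular inverse-square anisotropic potentials}, J. Anal. Math. 108 (2009), 189--217.

\bibitem{FMT} V. Felli, E. M. Marchini, S. Terracini, \emph{On Schr\"odinger operators with multipolar inverse-square potentials}, J. Funct. Anal. 250 (2007), 265--316.

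\bibitem{FT0} V. Felli, S. Terracini, \emph{Elliptic equations with multi-singular inverse-square potentials and critical nonlinearity}, Comm. Partial Differential Equations 31 (2006), 469--495.

\bibitem{FT} V. Felli, S. Terracini, \emph{Nonlinear Schr\"odinger equations with symmetric multi-polar potentials}, Calc. Var. Partial Differential Equations 27 (2006), 25--58. Numbering as in arXiv:math/0506504.

\bibitem{MMO} E. Mainini, D. Mukherjee, R. Ognibene, \emph{On fractional critical problems with multi-polar Hardy potentials}, arXiv:2604.27492.

\bibitem{MW} M. Musso, J. Wei, \emph{Nonradial solutions to critical elliptic equations of Caffarelli--Kohn--Nirenberg type}, Int. Math. Res. Not. (2012), 4120--4162.

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{Pe} J. Petean, \emph{Isoperimetric regions in spherical cones and Yamabe constants of $M\times S^1$}, Geom. Dedicata 143 (2009), 37--48.

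\bibitem{PRV} A. Pistoia, G. M. Rago, G. Vaira, \emph{Sign-changing multi-bubble solutions for the Brezis--Nirenberg problem in four dimensions}, arXiv:2608.21239.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{T} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\bibitem{VW} J. V\'etois, S. Wang, \emph{Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four}, Adv. Nonlinear Anal. 8 (2019), 715--724.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $\Sp^N$}, J. Funct. Anal. 258 (2010), 3048--3081.

\bibitem{WYY} J. Wei, Z. Yan, Z. Ye, \emph{On Dolbeault's conjecture}, arXiv:2610.14359.

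\end{thebibliography}
\end{document}
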